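# Boundary regularity for CR submanifolds of continuous pseudoconvex boundaries: A complement to the paper of Luk-Yau

Claude

*Autonomous unpublished manuscript*

Our aim is to remove both strict pseudoconvexity assumptions from the theorem stated in [Lu-Ya], to lower the smoothness to $C^1$ for the CR manifold and $C^0$ for the domain, and to prove a converse. That theorem says that a compact strongly pseudoconvex CR manifold $X$ of dimension $2n-1\ge3$, lying in the boundary of a bounded strictly pseudoconvex domain $D\subset\mathbf C^N$, bounds a subvariety of $D$ with boundary regularity and isolated singularities. A proof is in [Ha-La2].

Della Sala and Saracco [De-Sa] allowed smooth weakly pseudoconvex $D$ whose Levi form has at least $N-n+1$ positive eigenvalues along $X$. The closest result is due to Baracco [Ba, Theorem 1.4], who treated smooth $X$ lying in a pseudoconvex boundary to which it is not complex tangential. We shall need no Levi form, no transversality and no Stein neighborhood basis of $\overline D$.

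Throughout, $X$ is a $C^k$ submanifold of $\mathbf C^N$, $1\le k\le\infty$, of dimension $2n-1$. It is *maximally complex*, that is, $\dim_{\mathbf C}(T_pX\cap iT_pX)=n-1$ for all $p$. Suppose that $X$ is compact, connected and oriented, and that $n\ge2$. By [Ha-La1, Theorem 8.1] there is a unique holomorphic $n$-chain in $\mathbf C^N\setminus X$, of bounded support and finite mass, whose boundary is $[X]$. Its support $V\subset\mathbf C^N\setminus X$ is *the variety bounded by $X$*.

A variety $V$ has *boundary regularity* at $p\in X$ if $V\cup X$ is, near $p$, an embedded $C^k$ manifold with boundary $X$. A domain has *continuous boundary* if near each boundary point it is, in suitable affine coordinates, the region above the graph of a continuous function.

Three examples show what can be expected. In the first two, $X_0\subset\mathbf C^3$ is the strongly pseudoconvex 3-manifold of [Lu-Ya] (compare [Ha-La1, Example 9.1]). The variety $V_0$ bounded by $X_0$ does not have boundary regularity everywhere.

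*Example* 1. Take a smooth bounded convex domain $D\subset\mathbf C^4$ whose boundary contains a large ball of $\mathbf C^3\times\{0\}$. Then $X_0\times\{0\}$ and $V_0\times\{0\}$ both lie in $\partial D$.

*Example* 2. Choose points $a_j\in\mathbf C^3\setminus\overline{V}_0$ whose set of accumulation points is $X_0$. If $\varepsilon_j>0$ tend to zero fast enough, then
$$\varphi(x)=|x|^2+2+\sum\varepsilon_j\log|x-a_j|$$
is plurisubharmonic, and positive on $V_0\cup X_0$. The domain $D=\{(x,t)\in\mathbf C^4:\operatorname{Re}t+\varphi(x)<0\}$ is pseudoconvex and $X_0\times\{0\}\subset\partial D$. Its boundary is strictly pseudoconvex off $X_0\times\mathbf C$, so it contains no complex surface. Yet $V_0\times\{0\}$ is disjoint from $\overline D$. Thus some regularity of $\partial D$ is needed.

*Example* 3. Let $k<\infty$, $m=3k+1$ and $P=w^3-z^m$. Take a smooth function $\chi$ equal to $1$ near $1$ and supported in $\{|s-1|<1/2\}$. On $\mathbf C^2$ put
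$$\Theta=\big(|P|^2(|z|^{2m}+|w|^6)\big)^{1/(12m)},\qquad \varphi=K\Theta-\chi(w^3/z^m)\operatorname{Re}(w/z^k).$$
Both are homogeneous of degree $1$ for the weights $(3,m)$. Where $zwP\ne0$, the Levi form of $\log\Theta$ is semipositive with kernel spanned by $(3z,mw)$, and $\partial\log\Theta$ does not vanish on this vector. So $\Theta$ is strictly plurisubharmonic there. The second term of $\varphi$ is pluriharmonic in $\mathbf C^2\setminus\{0\}$ outside a subset of $\{zwP\neq0\}$ which is compact modulo dilations. Hence $\varphi$ is continuous and plurisubharmonic for large $K$, and $\varphi(\zeta^3,\zeta^m)=-\operatorname{Re}\zeta$.

The pseudoconvex domain $D=\{\operatorname{Re}t+\varphi(z,w)<0\}$ has Hölder boundary. It contains $V=\{(\zeta^3,\zeta^m,0):\operatorname{Re}\zeta>0\}$, whose boundary is a $C^k$ curve in $\partial D$. Boundary regularity fails at $0$, where $V$ has density $3/2$. Products with $\mathbf C^{n-1}$ give examples with noncompact $X$ in every dimension.

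Our main result says that for compact $X$ and continuous $\partial D$, the situation of Example 1 is the only obstruction.

THEOREM 1. *Let $X$ be compact, connected and orientable, with $n\ge2$ and $1\le k\le\infty$, and let $V$ be the variety bounded by $X$. Suppose that $X\subset\partial D$, where $D\subset\mathbf C^N$ is a pseudoconvex domain with continuous boundary, not necessarily bounded. Then either $V\subset\partial D$, or else $V\subset D$, $V$ has boundary regularity at every point of $X$, and $V$ has only finitely many singular points.*

If $\partial D$ contains no complex manifold of dimension $n$, only the second case occurs. Then $X$ need not be connected, since the varieties bounded by two components meet in a compact analytic set, which is finite. This contains the theorem of [Lu-Ya]. The new hypothesis is also necessary, in the following sense.

THEOREM 2. *Let $X$ be compact, connected and orientable, with $n\ge2$ and $1\le k\le\infty$, and let $V$ be the variety bounded by $X$. The following are equivalent.*

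(a) *$X\subset\partial D$ for some pseudoconvex domain $D$ whose boundary is continuous and contains no complex manifold of dimension $n$.*

(b) *$V$ is Stein.*

(c) *$V$ has boundary regularity at every $p\in X$, and $V\cap B$ is Stein for some ball $B$ about each $p\in X$.*

*When they hold, $D$ can be chosen bounded and with Lipschitz boundary.*

For strongly pseudoconvex $X$ of class $C^2$, the second condition in (c) follows from the first. Indeed, $V$ lies on the pseudoconvex side of $X$ at the point farthest from the origin, and hence everywhere. So for the manifolds considered in [Lu-Ya], condition (a) is necessary and sufficient for boundary regularity.

The last theorem is local, and covers curves and noncompact $X$. For strictly pseudoconvex $D$ and $k\ge2$ it is due to Forstnerič [Fo]; see also [Ch1].

THEOREM 3. *Let $n\ge1$ and $1\le k\le\infty$. Let $X$ be closed in an open set $U\subset\mathbf C^N$, let $V$ be an analytic subset of $U\setminus X$ of pure dimension $n$, and let $p\in X\cap\overline V$. Suppose that $V\subset D$ and $X\subset\partial D$, where the domain $D$ is either convex, or pseudoconvex with $C^{1,\alpha}$ boundary near $p$ for some $\alpha>0$. Then $V$ has boundary regularity at $p$.*

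By Example 3, Theorem 3 is false for Hölder boundaries. We do not know whether it holds for all pseudoconvex domains with Lipschitz or $C^1$ boundary.

*The position of the variety.* Let $D$ be pseudoconvex, with continuous boundary near $p\in\partial D$. There are a vector $\nu$, a number $t_0>0$ and a ball $B$ about $p$ such that
$$(\overline D\cap B)+t\nu\subset D\quad(0<t\le2t_0),\qquad \overline B+t_0\nu\subset D.\tag{1}$$
We use the continuity principle in the following form. Let $K_0\subset K$ be compact sets such that every function plurisubharmonic near $K$ attains its maximum over $K$ on $K_0$. If $K+t_0\nu\subset D$, and $K_0+t\nu\subset D$ for $t_1\le t\le t_0$, then $K+t_1\nu\subset D$. This follows by applying the maximum principle to a plurisubharmonic exhaustion of $D$.

LEMMA 1 (Kerzman-Rosay [Ke-Ro, §4.D]; see also [Ne-Re-Sh, Proposition 2.8]). *Let $A\subset\overline D$ be a connected, locally closed analytic set. Suppose that $D$ is pseudoconvex, with continuous boundary near $A\cap\partial D$. Then $A\subset D$ or $A\subset\partial D$.*

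*Proof.* Any two points of $A$ are joined by a chain of analytic discs. So if the lemma fails, there is a holomorphic map $f:\overline\Delta\to\overline D\cap B$ of the closed unit disc with $f(0)=p\in\partial D$ and $f(\overline I)\subset D$ for some small open arc $I\subset\partial\Delta$. Here $B$ is as in (1).

Let $\sigma$ map $\Delta$ conformally onto the upper half disc, taking $\partial\Delta\setminus I$ onto $[-1,1]$. Then $b=(\sigma-\sigma(0))(\sigma-\overline{\sigma(0)})$ vanishes at $0$ and is positive on $\partial\Delta\setminus I$. For small $\varepsilon>0$, the discs $f+(\varepsilon b+t)\nu$, $0\le t\le t_0$, have their boundaries in $D$, and the last one lies in $D$. The continuity principle gives $p\in D$, a contradiction. ∎

LEMMA 2. *Let $D$ be pseudoconvex with continuous boundary, and let $X\subset\overline D$ be compact. Every bounded analytic subset $V$ of $\mathbf C^N\setminus X$ of pure dimension $n\ge2$ lies in $\overline D$.*

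*Proof.* Otherwise let $p$ maximize $|x|$ on the closure of $V\setminus\overline D$. Points of $V$ with $|x|>|p|$ lie in $\overline D$. Either $p\in X$, or $p$ is a limit of such points by the maximum principle. Hence $p\in\partial D$.

Choose $\eta>0$ with $\overline B(p,2\eta)\subset B$, where $B$ is as in (1). Choose $q\in V\setminus\overline D$ with $|q-p|<\eta$ and $|q|^2+\eta^2>|p|^2$. Let $H$ be the complex hyperplane through $q$ orthogonal to $q$, and put
$$K=(V\cup X)\cap H\cap\overline B(q,\eta),\qquad K_0=K\cap\big(X\cup\partial B(q,\eta)\big).$$
On $H$ we have $|x|^2=|q|^2+|x-q|^2$, so $K_0\subset\overline D$. The set $K\setminus K_0$ is analytic of dimension at least $n-1\ge1$ at each point. By (1) and the continuity principle, $K+t\nu\subset D$ for $0<t\le t_0$. Thus $q\in\overline D$, a contradiction. ∎

*Local projections.* Let $X$ be closed in $U$, let $V$ be analytic of pure dimension $n\geq1$ in $U\setminus X$, and let $p=0\in X\cap\overline V$. A generic complex $(N-n)$-plane through $0$ meets $T_0X$ only at $0$, and meets $V$ in a discrete set. Choose linear coordinates $x=(z,w)$ in which it is $\{z=0\}$, and put $\pi(x)=z$.

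Near $0$ we have $X=\xi(\Gamma)$, where $\xi$ is a $C^k$ CR section of $\pi$ over a hypersurface. After a linear change of $z$,
$$\Gamma=\{\operatorname{Im}z_n=h(z',\operatorname{Re}z_n)\},\qquad h(0)=0,\quad dh(0)=0.$$
Take a small ball $B''$ in $\{z=0\}$ whose boundary misses $V\cup X$, and then a much smaller box $B'\subset\mathbf C^n$. Restrict everything to $B'\times B''$. Then $\pi:V\cup X\to B'$ is proper, and $\Gamma$ divides $B'$ into two domains $\Omega^\pm$.

A fibre of $\pi|_V$ becomes compact on adding at most one point, so it is discrete by the Remmert-Stein theorem. Hence $\pi|_V$ is open, and over $\Omega^\pm$ it is a branched covering with $m^\pm\geq 0$ sheets. Changing the sign of $z_n$ if necessary, we assume that $\Omega^+$ is the upper side and $\mu=m^+-m^-\ge0$. Note that $m^+\ge1$.

Write $Z^\pm(z)$ for the fibre over $z\in\Omega^\pm$, counted with multiplicities. As $z\to a\in\Gamma$ from either side, each point of $V$ over $a$ attracts as many points of the fibre as its multiplicity, and the remaining points tend to $\xi(a)$. So $Z^\pm$ extend continuously to $\Gamma$, and
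$$Z^+=Z^-+\mu[\xi]\quad\text{on }\Gamma.\tag{2}$$
In particular all fibres are finite. Shrinking $B''$ and $B'$, we may assume that $Z^\pm(0)=m^\pm[0]$.

LEMMA 3. *If $m^-=0$, then $V$ has boundary regularity at $0$.*

*Proof.* By openness, $V$ lies over $\Omega^+$. The barycenter $g$ of $Z^+$ is holomorphic on $\Omega^+$, continuous up to $\Gamma$, and equal to $\xi$ there. For a linear form $\ell$ and $j\ge1$, the sum of $\ell(x-g(z))^j$ over $x\in Z^+(z)$ vanishes on $\Gamma$ by (2), hence identically. Thus $V=g(\Omega^+)$. It is classical that $g$ is $C^k$ up to $\Gamma$, and we recall a proof which includes $k=1$.

For $a\in\Gamma$, let $\ell_a$ be the complex affine map tangent to the CR map $\xi$ at $a$. For $a$ near $0$ and $\zeta\in\Gamma$,
$$|g(\zeta)-\ell_a(\zeta)|\le C|\zeta-a|\,\epsilon(|\zeta-a|),$$
where $0<\epsilon\le1$ is increasing and $\epsilon(0+)=0$. Let $z\in\Omega^+$ and $|z-a|\le2r$, with $r$ small. Slice $\Omega^+$ by the $z_n$-line through $z$. With a larger $C$, the inequality holds on the whole boundary of this Jordan domain.

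By Beurling's estimate, the part of that boundary where $|\zeta-a|>sr$ has harmonic measure at most $Cs^{-1/2}$ at $z$. Subharmonicity of $\log|g-\ell_a|$ gives $|g(z)-\ell_a(z)|\le Cr\,\epsilon(Cr)^{1/2}$. By Cauchy's estimates, $dg(z)-d\ell_a\to0$ uniformly as $z\to\Gamma$, where $a$ is a point of $\Gamma$ nearest to $z$. So $g$ is $C^1$ up to $\Gamma$. Its derivatives have CR boundary values of class $C^{k-1}$, and we conclude by induction. ∎

We need Chirka's form of Trépreau's theorem [Ch2]: *let $\Gamma\subset\mathbf C^n$, $n\ge2$, be a continuous graph over a convex domain $G\subset\mathbf C^{n-1}\times\mathbf R$. If neither component of $(G\times\mathbf R)\setminus\Gamma$ is holomorphically extendable to $a\in\Gamma$, then $a$ lies on an $(n-1)$-dimensional holomorphic graph contained in $\Gamma$.*

This applies equally to the two sides of $\Gamma$ in the box $B'$. Indeed, by solving a Cousin problem on $G\times\mathbf R$, one writes a function holomorphic on $\Omega^\pm$ as the sum of a function holomorphic on the corresponding unbounded component and a function holomorphic near $\Gamma$.

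LEMMA 4. *Suppose that $n\ge2$ and that $V$ is Stein. Let $E$ be the closed set of points of $X\cap\overline V$ at which boundary regularity fails. Through each point of $E$ there passes a complex manifold of dimension $n-1$ contained in $E$. In particular, $E$ is empty if $X$ is compact.*

*Proof.* Let $0\in E$. By Lemma 3, $m^\pm\ge1$. Choose sequences of distinct points $z_j^\pm\to0$ in $\Omega^\pm$. Their fibres tend to $0\notin V$, so together they form a closed discrete subset of $V$. Since $V$ is Stein, some $f\in\mathcal O(V)$ equals $j$ on the fibres over $z_j^\pm$, for every $j$. The traces
$$f^\pm(z)=\sum_{x\in Z^\pm(z)}f(x)$$
are holomorphic on $\Omega^\pm$, and both are unbounded near $0$. By Chirka's theorem, $\Gamma$ contains a complex hypersurface $L$ through $0$. Since $\xi$ is CR, $\xi(L)$ is a complex manifold.

After a holomorphic change of $z$ tangent to the identity, we have $L=\{z_n=0\}$, and $|dh|<1/10$ for $|z'|,|z_n|<2\rho$. Suppose that $\xi(a)\notin E$ for some $a=(a',0)$ with $|a'|<\rho$. Near $\xi(a)$, either $V$ is empty, or $V\cup X$ is a manifold with boundary on which $\pi$ is a local diffeomorphism. In both cases, this part of $V$ lies over at most one side of $\Gamma$. The trace from the other side involves only points near the finite set $V\cap\pi^{-1}(a)$, so it extends holomorphically across $a$. The two sides now play the same role, so suppose this trace is $f^-$.

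For small $t>0$, the function $f^-$ is holomorphic on $\{|z'|<2\rho,\ |z_n+it|<t/2\}$. Let $R_t(z')$ be the Hartogs radius of its expansion in powers of $z_n+it$, so that $-\log R_t$ is plurisubharmonic. We have $R_t\ge t/2$ everywhere and $R_t\ge c>0$ near $a'$, where $c$ and the neighborhood are independent of $t$. Averaging over the circle $e^{i\theta}a'$ gives
$$R_t(0)\ge c^\kappa(t/2)^{1-\kappa}$$
with $\kappa>0$ fixed. For small $t$ this exceeds $t$, so $f^-$ extends across $0$. This contradiction shows that $\xi(L)\subset E$ near $0$.

Finally, $|x|^2$ has no local maximum on a complex manifold of positive dimension. So $E$ cannot be compact and nonempty. ∎

*Proof of Theorem* 1. By Lemma 2, $V\subset\overline D$. If $V\not\subset\partial D$, then by Lemma 1 some connected component $V_1$ of $V$ lies in $D$. It is closed in $D$, hence Stein. By Lemma 4 it has boundary regularity at every point of $X\cap\overline V_1$.

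This set is therefore open and closed in $X$. It is nonempty because $V_1$ is not compact, so it is all of $X$. The singular set of $V_1$ is now a compact analytic set, hence finite. By Stokes' theorem $d[V_1]=\pm[X]$, and uniqueness of the chain gives $V=V_1$. ∎

*Proof of Theorem* 2. Theorem 1 shows that (a) implies (b). Lemma 4 and the connectedness of $X$ show, as above, that (b) implies (c).

Assume (c). Then $V$ is connected and has finitely many singular points. If $N=n$, take $D=V$. For $N>n$ we construct $D$ as a thin tube around $V$ which narrows to $X$. Let $d_X$ and $d_V$ be the distances to $X$ and $\overline V$, and put $W=\{d_V<c\,d_X\}$ with $c>0$ small.

Cover $\overline V$ by finitely many small balls $U_j'\Subset U_j$, so that each singular point lies in only one $\overline U_j$. We can arrange that one of the following holds near each $\overline U_j$.

(i) There are no points of $X$. Here let $G_j$ be a holomorphic map whose components generate the ideal sheaf of $V$, and put $\delta_j=1$.

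(ii) In unitary coordinates, $\overline V$ is a $C^1$ graph $w=g_j(z)$ over the closure of a pseudoconvex side $\Omega_j$ of a $C^1$ hypersurface. Here extend $g_j$ across the hypersurface as a $C^1$ map, and put $G_j=w-g_j(z)$. Let $\delta_j$ be the signed distance from $z$ to the hypersurface, positive on $\Omega_j$.

For small $c$, the set $W$ is covered by the $U_j'$. On $W\cap U_j$, the function $\delta_j$ is comparable to $d_X$, and $|G_j|$ is comparable to $d_V$ away from the singular points. Thus $\psi_j=\log(|G_j|/\delta_j)$ is plurisubharmonic on $W\cap U_j$, and the differences $\psi_i-\psi_j$ are bounded on the overlaps, off $V$.

Choose smooth functions $\chi_j\le0$ which vanish on $U_j'$ and are so negative near $\partial U_j$ that the $j$th term does not contribute there to
$$\Psi(x)=\max_{j:\,x\in U_j}(\psi_j+\chi_j)(x)+K|x|^2.$$
For large $K$, the function $\Psi-|x|^2$ is plurisubharmonic on $W$, and $e^\Psi$ is continuous. Put $D=\{x\in W:\Psi<-\lambda\}$. This set is bounded, $V\subset D$ and $X\subset\partial D$. Also $\sup_Dd_V/d_X\to0$ as $\lambda\to\infty$.

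For large $\lambda$, therefore, $\partial D\setminus X\subset W\cap\{\Psi=-\lambda\}$. This part of the boundary is locally pseudoconvex and contains no analytic disc. So $\partial D$ contains no complex $n$-manifold. Near a point of $X$, the set $D$ lies in the pseudoconvex set $\{z\in\Omega_j\}$, which misses $X$, and is locally pseudoconvex in it. Hence $D$ is pseudoconvex.

It remains to check that $\partial D$ is Lipschitz. On a fixed small closed neighborhood $S$ of the singular set, $\Psi$ is smooth off $V$, and we take $-\lambda$ to be a regular value.

Let $x\in\partial D\setminus(X\cup S)$, and let $y\in V$ be a nearest point. Cauchy's estimates give
$$dG_j(x)(x-y)=G_j(x)+O(d_V^2/d_X).$$
So the derivative of $\log|G_j|$ at $x$ along $x-y$ is $1+O(d_V/d_X)$. The other terms in $\Psi$ have Lipschitz constant $O(1/d_X)$ near $x$. For large $\lambda$, the Lipschitz function $\Psi$ thus increases along $x-y$ at rate at least $1/2$ near $x$. Hence $\partial D$ is a Lipschitz graph there.

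Near $p\in X$, the set $D$ is given by the inequalities $|G_j|-\theta_j\delta_j<0$, for those $j$ with $p\in U_j$, where $\theta_j=\exp(-\lambda-\chi_j-K|x|^2)$. (For large $\lambda$ these inequalities imply $x\in W$.) Let $\nu$ be an inward vector tangent to $\overline V$ at $p$. We have $dG_j(p)\nu=0$ and $\delta_j(p)=0$, while $\delta_j$ increases along $\nu$ at a definite rate near $p$. So each $|G_j|-\theta_j\delta_j$ decreases along $\nu$ at a definite rate near $p$, and again $\partial D$ is a Lipschitz graph. The component of $D$ containing $V$ satisfies (a). ∎

*Proof of Theorem* 3. We use a local projection at $p=0$. By Lemma 3 it suffices to rule out $m^-\ge1$, so assume that $m^-\geq1$. Restrict $Z^\pm$ and $V$ to the line $z'=0$, keeping multiplicities. From now on $z\in\mathbf C$, $V$ is a complex curve, and $\Gamma$ is a $C^1$ curve tangent to $\mathbf R$ at $0$.

Let $u$ be a complex linear function such that $\operatorname{Re}u$ is the inner normal coordinate of $D$ at $0$. In the convex case, choose instead $u$ with $\operatorname{Re}u>0$ on $D$. Put
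$$a(r)=\sum_{x\in Z^-(-ir)}\operatorname{Re}u(x).$$
We first show that $a(r)>0$ for small $r$, and that for each fixed $R$, as $r\to0$,
$$\operatorname{Re}u\ge-o\big(\min(r,a(r))\big)\quad\text{on }Z^\pm(z),\quad|z|\le Rr.\tag{3}$$
This is clear in the convex case. Steps 1 and 2 prove it in the other case.

*Step* 1. *For every $\varepsilon>0$ we have $|x|=O(|z|^{1-\varepsilon})$ for $x\in Z^\pm(z)$.*

Let $w$ be one fibre coordinate, and let $S_l^\pm$ be the sum of $w^l$ over $Z^\pm$, for $1\le l\le m^+$. By (2), $S_l^+-S_l^-=z^{l-1}\phi$ on $\Gamma$, where $\phi=\mu(w\circ\xi)^l/z^{l-1}$ is Lipschitz and $\phi(0)=0$. By the Plemelj-Privalov theorem, the Cauchy integrals $\Phi^\pm$ of $\phi$ are Hölder of every exponent less than $1$ up to $\Gamma$ near $0$, with jump $\phi$. The functions $S_l^\pm-z^{l-1}\Phi^\pm$ therefore join holomorphically. Thus
$$S_l^\pm=q_l(z)+O(|z|^{l-\varepsilon})$$
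for every $\varepsilon>0$, where $q_l$ is a polynomial of degree less than $l$, the same on both sides, and $q_l(0)=0$. If all $q_l$ vanish, Newton's identities give the claim.

Otherwise let $\sigma=\min_l(\operatorname{ord}_0q_l)/l\in(0,1)$. The quotients $S_l^\pm/z^{\sigma l}$ have limits at $0$ which are not all zero, and which do not depend on the side or on the branch of $z^\sigma$. Hence the unordered values of $w/z^\sigma$ on $Z^\pm(z)$, with $\mu$ zeros added on the lower side, converge to a fixed collection which is not all zero.

So for small $c>0$, the curve $V$ misses $\{|w|=c|z|^\sigma\}$ near $0$, and $A=V\cap\{|w|>c|z|^\sigma\}$ accumulates at $0$. Since $w=O(|z|)$ on $X$, the set $A$ is analytic in a punctured neighborhood of $0$. By the Remmert-Stein theorem $A\cup\{0\}$ is analytic. As $A\subset D$ and $0\in\partial D$, this contradicts Lemma 1.

*Step* 2. *Proof of* (3).

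Let $\delta$ be the distance to $\partial D$, and fix $0<\beta<\min(\alpha,1)$. By Step 1,
$$\operatorname{Re}u=\delta+O(|z|^{1+\beta})\quad\text{on }Z^\pm(z).$$
Let $b(r)>0$ be the minimum of $\sum_{Z^-(z)}\delta$ over the disc $\Delta_r=\{|z+ir|\le r/2\}$. It suffices to prove that $b(r)\ge c\,r^{1+\beta/2}$.

Let $\nu$ be the inner unit normal at $0$ and put $t=b(r)$, which tends to $0$ with $r$. For $z\in\Omega^-$ with $|z|<3r$, and $x\in Z^-(z)$, we have
$$\delta(x)+(1-\eta)t\le\delta(x+t\nu)\le\delta(x)+t,$$
where $\eta\to0$ as $r\to0$. Since $-\log\delta$ is plurisubharmonic, the function
$$s(z)=\sum_{x\in Z^-(z)}\log\frac{\delta(x+t\nu)}{(1-\eta)t}$$
is superharmonic for these $z$. It is nonnegative, and at least $\log2$ on $\Delta_r$.

Fix a small $\theta>0$. For small $r$, the domain of $s$ contains $\{|z|<3r,\ \operatorname{Im}z<-\theta r/4\}$. A logarithmic barrier gives $s\ge c_0\theta$ on $\Delta_{\theta r}$, where $c_0>0$ is an absolute constant. On the other hand, $s\le t^{-1}\sum\delta(x)-m^-\log(1-\eta)$. Hence
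$$b(\theta r)\ge\tfrac12c_0\theta\,b(r)$$
for all small $r$. Choosing $\theta$ with $\theta^{\beta/2}\le c_0/2$ and iterating gives the required bound.

*Step* 3. *We have $a(r)=o(r)$.*

The curves $\Gamma_r=r^{-1}\Gamma$ converge to $\mathbf R$ in $C^1$ on bounded sets. On their two sides put
$$F_r^\pm(z)=\sum_{x\in Z^\pm(rz)}\frac{u(x)}{u(x)+r}.$$
By (3), on any bounded set and for small $r$, each term has modulus at most $1$ and real part at least $-o(1)$. Also $F_r^\pm(0)=0$. By (2), the jumps $F_r^+-F_r^-$ are uniformly Lipschitz on bounded sets. They converge to $J(z)=\mu\gamma z/(\gamma z+1)$, where $\gamma$ is the derivative of $u\circ\xi$ at $0$. By (3), $\operatorname{Re}\gamma=0$.

The Plemelj-Privalov theorem shows that the $F_r^\pm$ are equicontinuous up to $\Gamma_r$ on bounded sets. Any subsequential limits $F^\pm$ are bounded holomorphic functions on the two half planes, continuous up to $\mathbf R$, with $F^\pm(0)=0$. On $\mathbf R$ they satisfy
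$$F^+-F^-=J,\qquad0\le\operatorname{Re}F^-\le\operatorname{Re}F^+.$$
The function $J$ is bounded and holomorphic on at least one half plane. So one of $F^\pm$ continues to a bounded entire function, and therefore vanishes. In either case $\operatorname{Re}F^-\equiv0$.

On $\{\operatorname{Re}t\ge0\}\cup\{\infty\}$, the real part of $t/(t+1)$ vanishes only at $t=0$. Hence $u/r\to0$ on $Z^-(-ir)$, as claimed.

*Step* 4. *The contradiction.*

By Step 3 there is a sequence $r\to0$ with $a(r/2)\le a(r)/2$. By (3) and Harnack's theorem, along a subsequence the functions $a(r)^{-1}\sum_{Z^-(rz)}\operatorname{Re}u$ converge on the lower half plane to a harmonic function $H\ge0$. We have $H(-i)=1$ and $H(-i/2)\le1/2$. In the Herglotz representation
$$\frac{H(-iy)}y=c+\int_{\mathbf R}\frac{d\omega(t)}{t^2+y^2},$$
the right side is strictly decreasing in $y$ unless $\omega=0$. So $H(z)=|\operatorname{Im}z|$.

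Choose $x_r\in Z^-(-ir)$ with $\operatorname{Re}u(x_r)\ge a(r)/m^-$, and put
$$t_r=\frac{u-i\operatorname{Im}u(x_r)}{a(r)},\qquad v_r=\frac{t_r-1}{t_r+1},\qquad P_r^\pm(z,v)=\prod_{x\in Z^\pm(rz)}(v-v_r(x)).$$
By (3), $|v_r|\le1+o(1)$ on these fibres, for bounded $z$. Along a subsequence, $P_r^\pm$ converge on the two half planes to monic polynomials $P^\pm(z,\cdot)$. Their coefficients are bounded and holomorphic, and their roots lie in $\overline\Delta$.

By the maximum principle, a root of $P^-(z_0,\cdot)$ of modulus $1$, with $\operatorname{Im}z_0<0$, is a root for every $z$. Divide out these constant roots. We obtain a monic factor $Q$ of $P^-$ with all roots in $\Delta$. It has positive degree, because $t_r(x_r)\in[1/m^-,1+o(1)]$. If $v=(t-1)/(t+1)$ is a root of $Q(z,\cdot)$, then $0<\operatorname{Re}t\le H(z)$, and so
$$0<1-|v|^2\le4|\operatorname{Im}z|.\tag{4}$$

We claim that for almost every real $z$, the boundary values $Q(z,\cdot)$ and $P^+(z,\cdot)$ have a common root. For $\tau\in\Delta$ put $k_\tau(v)=(1+\bar\tau v)/(1-\bar\tau v)$, which has positive real part near $\overline\Delta$. Let $K_r^\pm$ and $K^\pm$ be the sums of $k_\tau$ over the roots of $P_r^\pm$ and $P^\pm$. By (2), $\operatorname{Re}K_r^+\ge\operatorname{Re}K_r^-$ on any bounded part of $\Gamma_r$, for small $r$. For a test function $\chi$, Stokes' theorem and dominated convergence give
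$$\int_{\Gamma_r}\chi K_r^\pm\,dz\longrightarrow\int_{\mathbf R}\chi K^\pm\,dz.$$
Since $dz=(1+o(1))|dz|$ on $\Gamma_r\cap\operatorname{supp}\chi$, it follows that $\operatorname{Re}K^+\ge\operatorname{Re}K^-$ almost everywhere on $\mathbf R$.

Using a countable dense set of $\tau$, we see that for almost every real $z$ this inequality holds for all $\tau\in\Delta$. By (4), a root $v_0$ of $Q(z,\cdot)$ has modulus $1$. Let $\tau\to v_0$ radially. Then $\operatorname{Re}K^-(z)\to\infty$, so $\operatorname{Re}K^+(z)\to\infty$, and $v_0$ is a root of $P^+(z,\cdot)$. This proves the claim.

On the strip $0<\operatorname{Im}z<1/8$, let $Q^*(z,\cdot)$ be the monic polynomial with roots $1/\bar v$, where $v$ runs over the roots of $Q(\bar z,\cdot)$. By (4), its coefficients are bounded and holomorphic, and their boundary values agree with those of $Q$ almost everywhere on $\mathbf R$. The resultant of $Q^*$ and $P^+$ is thus a bounded holomorphic function on the strip whose boundary values vanish almost everywhere on $\mathbf R$. So it vanishes identically. This is impossible, since the roots of $Q^*$ lie outside $\overline\Delta$ and those of $P^+$ lie in $\overline\Delta$. ∎

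*Acknowledgement.* Counting sheets on the two sides of a projected boundary is the method of [Ha-La1], [Ch1] and [Fo]. The plan of propagating extension along complex hypersurfaces of $X$, and then using the maximum principle, follows [Ba], where it rests on work of Hanges-Treves and Jöricke. Translates of the distance function, as in Step 2, were used by Kerzman-Rosay and by Demailly. The patching in Theorem 2 is in the manner of Richberg.
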